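\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Intrinsic volumes from finitely many projections]{Estimating intrinsic volumes from finitely many projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betke and McMullen (J. London Math. Soc. 27: 525--538, 1983) asked how accurately an intrinsic volume of a convex body in $\Re^d$ can be estimated from its projections onto $n$ subspaces of dimension $k$. For surface area and $k=d-1$ this is the problem of approximating the ball by zonotopes. We solve the problem up to constant factors whenever $d-k\geq 5$: for each of $V_1,\ldots,V_k$ the least possible relative error has order $n^{-2/(d-k)}$, and random subspaces attain it. For $d-k=4$ the same holds up to a logarithmic factor. For $d-k=2,3$ we give bounds showing that the behavior changes. We also prove that zonotopes generated by segments of equal length approximate the ball at the optimal rate in dimensions $3$ and $4$, the two cases left open by Matou\v{s}ek and Siegel.
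\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Kubota's formula, the intrinsic volume $V_i(K)$ of a convex body $K\subset\Re^d$ is a constant multiple of the mean of $V_i(K|E)$, where $E$ runs over the subspaces of a fixed dimension $k\geq i$, and $K|E$ is the orthogonal projection of $K$ onto $E$. This formula is a basic tool of integral geometry \cite{Schneider}. It is also used in stereology and geometric tomography \cite{Gardner}, where only finitely many projections are available. In 1983 Betke and McMullen \cite{BetkeMcMullen} asked how well a weighted sum of $n$ such values can estimate $V_i(K)$ for all $K$ simultaneously. They showed that for $i=k=d-1$ the answer is given by the inradius and the circumradius of a zonotope generated by $n$ segments.

This special case has a long history. Bourgain, Lindenstrauss and Milman \cite{BLM} proved that the error is at least of order $n^{-\frac{d+2}{2d-2}}$. After the work of Linhart \cite{Linhart} and of Bourgain and Lindenstrauss \cite{BL}, a matching upper bound was obtained by Matou\v{s}ek \cite{Matousek} for $d\geq5$, and by Siegel \cite{Siegel} for $d=3,4$. Matou\v{s}ek's segments have equal length. For $d=3,4$, the bounds for segments of equal length due to Wagner \cite{Wagner} and to Bourgain and Lindenstrauss \cite{BourgLind} contain an additional factor $\sqrt{\log n}$, and Siegel \cite{Siegel} left open whether it can be removed. Jo\'os and L\'angi \cite{JL}, whose paper was our starting point, applied estimates of this kind to isoperimetric problems for zonotopes.

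At the other end, the case $k=1$ is the numerical integration of support functions, where one meets the order $n^{-2/(d-1)}$ familiar from the work of Dudley \cite{Dudley} and Bronshtein \cite{Bronshtein}. For $1<k<d-1$ the volume of $K|E$ is no longer described by a support function (see \cite{BES}), and its known integral representations involve flag measures \cite{GHHRW}. There are inequalities for special systems of subspaces (see e.g. \cite{CGG}), and Pausinger \cite{Pausinger} asked for rates of convergence in discrete versions of Kubota's formula. To our knowledge, the order of the optimal error was not known for any $1<k<d-1$.

We determine this order for all $d,k,i$ with $d-k\geq5$. It is
\[
n^{-\frac{2}{d-k}}.
\]
Equivalently, the number of projections needed for relative error $\varepsilon$ has order $\varepsilon^{-(d-k)/2}$. The exponent depends only on the codimension, although the Grassmannian has dimension $k(d-k)$. The upper bound is attained by independent random subspaces with equal weights, and the lower bound applies even if the projections themselves are known. For $d-k=4$ we obtain the same result up to a factor $\log n$. These results are proved in Section~\ref{sec:large}.

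The main tool, proved in Section~\ref{sec:prelim}, is a decomposition of the function $E\mapsto V_k(K|E)$ into scales. The part belonging to scale $\rho$ depends only on the curvature of $K$ at normal vectors within distance about $\rho$ from $E$. These vectors form a set of measure about $\rho^{d-k}$, which is how the codimension enters.

In Section~\ref{sec:small} we turn to small codimensions. For $d-k=2,3$ we do not find the exact order. We show that random subspaces are no longer optimal, and that the order $n^{-2/(d-k)}$ is unattainable if $i=k$ is large. For $d-k=1$ we remove the logarithmic factor mentioned above. Section~\ref{sec:problems} contains further remarks and the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $o$ for the origin, $e_1,\ldots,e_d$ for the standard basis, $\BB^d$ for the unit ball, $\kappa_d$ for its volume and $\Sph^{d-1}$ for its boundary. A \emph{convex body} is a compact, convex set with interior points, and $h_K$ is its support function. For standard facts about convex bodies we refer to \cite{Schneider}. Throughout the paper
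\[
1\leq i\leq k\leq d-1,\qquad m=d-k,
\]
and $c,C$ are positive constants that depend only on $d$ and may change from line to line. All Euclidean norms, including the Hilbert--Schmidt norm, are denoted by $|\cdot|$. We call the numbers $1,\frac12,\frac14,\ldots$ \emph{dyadic}; sums over $\rho$ always run over dyadic numbers.

On spheres we integrate with respect to surface measure (counting measure on $\Sph^0$). On $SO(d)$ and on the Grassmannian $\G(d,k)$ we use the invariant probability measures. Kubota's formula reads
\begin{equation}\label{eq:Kubota}
V_i(K)=\beta_i\int_{\G(d,k)}V_i(K|E)\,dE,\qquad \beta_i=\frac{\binom di\kappa_{k-i}\kappa_d}{\binom ki\kappa_{d-i}\kappa_k}.
\end{equation}
If one of $u\in\Sph^{d-1}$ and $E\in\G(d,k)$ is fixed and the other one is uniformly distributed, then
\begin{equation}\label{eq:tube}
\mathbb{P}\left(\dist(u,E)\leq t\right)\leq Ct^m\quad\hbox{for all } t>0.
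\end{equation}

\begin{defn}
Let $\varepsilon_{d,k,i}(n)$ be the infimum of the numbers $\varepsilon>0$ for which there are $E_1,\ldots,E_n\in\G(d,k)$ and $a_1,\ldots,a_n\geq0$ such that every convex body $K\subset\Re^d$ satisfies
\[
(1-\varepsilon)V_i(K)\leq\sum_{l=1}^na_lV_i(K|E_l)\leq(1+\varepsilon)V_i(K).
\]
For given $E_1,\ldots,E_n$, let $\err_i=\err_i(E_1,\ldots,E_n)$ be the least $\varepsilon$ for which this holds with the equal weights $a_l=\beta_i/n$.
\end{defn}

For upper bounds it is enough to consider $i=k$.

\begin{lem}\label{lem:reduction}
For any $E_1,\ldots,E_n\in\G(d,k)$ we have $\err_i\leq C\err_k$.
\end{lem}

\begin{proof}
Let $\delta_j(K)=\frac1n\sum_lV_j(K|E_l)-\int V_j(K|E)\,dE$. Steiner's formula in $k$-dimensional subspaces gives
\[
\delta_k(K+s\BB^d)=\sum_{j=0}^k\kappa_{k-j}s^{k-j}\delta_j(K).
\]
Put $t=V_i(K)/V_{i-1}(K)$. The sequence $V_j(K)$ is log-concave by the Alexandrov--Fenchel inequality, so $V_j(K)\leq t^{j-i}V_i(K)$ for all $j$. For $0\leq s\leq t$ this yields $V_k(K+s\BB^d)\leq Ct^{k-i}V_i(K)$. Thus the polynomial above is bounded on $[0,t]$ by $C\err_k\cdot\, t^{k-i}V_i(K)$. Since all norms on the polynomials of degree at most $k$ are equivalent, it follows that $|\delta_i(K)|\leq C\err_k\cdot\, V_i(K)$.
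\end{proof}

We call $K$ \emph{smooth} if $h_K$ is $C^\infty$ on $\Re^d\setminus\{o\}$. Such bodies are dense, so only they need to be considered in upper bounds. For a smooth body, let $R_K(z)$ be the Hessian matrix of $h_K$ at $z$. It is positive semidefinite and homogeneous of degree $-1$, and $R_K(z)z=o$. Let $\mathcal{M}$ be the space of symmetric operators on $\bigwedge^k\Re^d$, and let $A_K(z)\in\mathcal{M}$ be the $k$th exterior power of $R_K(z)$. This operator is positive semidefinite, and
\[
\langle A_K\,\omega,\omega\rangle=\det\left[\langle R_Kv_p,v_q\rangle\right]_{p,q=1}^k\quad\hbox{for }\omega=v_1\wedge\ldots\wedge v_k.
\]
On $\Sph^{d-1}$ its trace is the $k$th elementary symmetric function of the principal radii of curvature, and hence
\begin{equation}\label{eq:mass}
\int_{\Sph^{d-1}}\tr A_K\,du=m\kappa_mV_k(K).
\end{equation}

For a smooth function $f$ on a sphere, $\nabla$ denotes covariant differentiation, and we set $Df=\nabla^2f+fI$. This is the Hessian of the $1$-homogeneous extension of $f$, restricted to the tangent space. We will use the fact that the cofactor matrix of $Df$ is divergence free \cite{ChengYau}. Finally, we write $\Re^d=\Re^k\times\Re^m$ and $E_0=\Re^k\times\{o\}$.

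\begin{thm}\label{thm:decomp}
Let $m\geq2$. There is a smooth function $w$ on $\G(d,k)$, and for every dyadic $\rho$ there are smooth maps $\Xi_\rho,\Theta_\rho:\Sph^{d-1}\to\mathcal{M}$, called the \emph{kernels of scale $\rho$}, with the following properties.
\begin{enumerate}
\item[(i)] For every smooth body $K$ and every dyadic $r$,
\begin{multline*}
\Big|V_k(K|E_0)-\int V_k(K|E)w(E)\,dE-\sum_{r<\rho\leq1}\rho^{2-m}\int\tr(A_K\Xi_\rho)\,du\Big|\\
\leq r^{2-m}\int\tr(A_K\Theta_r)\,du.
\end{multline*}
\item[(ii)] A kernel $\Xi$ of scale $\rho$ is supported in $\{u:\dist(u,E_0)\leq C_0\rho\}$, where $C_0=C_0(d)$, and $|\nabla^q\Xi|\leq C\rho^{-q}$ for $0\leq q\leq d$.
\item[(iii)] If $\Xi$ is a kernel of scale $\rho$, $K$ is a smooth body, and $\chi\geq0$ is a smooth function on $\Sph^{d-1}$, then
\[
\int\chi\,|\tr(A_K\Xi)|\,du\leq C\rho\int\left(\chi+|\nabla\chi|\right)\tr A_K\,du.
\]
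\end{enumerate}
\end{thm}

Property (iii) is a weighted and localized relative of Firey's bound for the area measures of caps \cite{Firey}. It will allow us to avoid logarithmic factors.

The proof rests on two lemmas. For an $m\times k$ matrix $Y=[Y_{ab}]$, let
\[
P(Y)=V_k\left(\{x+Y^Ty:(x,y)\in K\}\right).
\]
The set in this formula has support function $x\mapsto h_K(x,Yx)$. If $E_Y$ is the graph of $Y$, then
\begin{equation}\label{eq:chart}
P(Y)=\sqrt{\det(I+Y^TY)}\;V_k(K|E_Y).
\end{equation}
Changing one entry of $Y$ produces a shadow system, so $P$ is convex in each entry \cite{RogersShephard}. We need its second derivative, which we obtain from the second variation of volume (cf. \cite{Colesanti}). We write $\partial_{ab}=\partial/\partial Y_{ab}$. For $x\in\Sph^{k-1}$ we choose an orthonormal basis $t_1,\ldots,t_{k-1}$ of $x^\perp\subset\Re^k$, and set
\[
\omega_a(x,Y)=(t_1,Yt_1)\wedge\ldots\wedge(t_{k-1},Yt_{k-1})\wedge e_{k+a}.
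\]
Up to sign, this does not depend on the basis.

\begin{lem}\label{lem:variation}
If $K$ is smooth, then
\[
\partial_{ab}^2P(Y)=\int_{\Sph^{k-1}}x_b^2\,\big\langle A_K(x,Yx)\,\omega_a(x,Y),\omega_a(x,Y)\big\rangle\,dx\geq0.
\]
\end{lem}

\begin{proof}
For $k=1$ we have $P(Y)=h_K(1,Y)+h_K(-1,-Y)$, and the formula is clear. Let $k\geq2$, let $H(x)=h_K(x,Yx)$ for $x\in\Sph^{k-1}$, and let a dot denote $\partial_{ab}$. Let $Q$ be the cofactor matrix of $DH$. We have $P=\frac1k\int H\det DH$ and $\dot P=\int\dot H\det DH$, so
\[
\ddot P=\int\left(\ddot H\det DH+\dot H\tr(Q\,D\dot H)\right)dx.
\]
Here $\dot H=x_b\phi$ and $\ddot H=x_b^2\gamma$, where $\phi(x)$ and $\gamma(x)$ are the first and second derivatives of $h_K$ in the direction $e_{k+a}$ at $(x,Yx)$. Since $Dx_b=0$, we have
\[
D\dot H=x_b\nabla^2\phi+\nabla x_b\otimes\nabla\phi+\nabla\phi\otimes\nabla x_b.
\]
As $Q$ is divergence free, this gives $x_b\tr(Q\,D\dot H)=\dv(x_b^2Q\nabla\phi)$. Integrating by parts, we obtain
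\[
\ddot P=\int x_b^2\left(\gamma\det DH-\langle Q\nabla\phi,\nabla\phi\rangle\right)dx=\int x_b^2\det\begin{bmatrix}DH&\nabla\phi\\ \nabla\phi^T&\gamma\end{bmatrix}dx.
\]
The last matrix is the Gram matrix of the factors of $\omega_a(x,Y)$ with respect to $R_K(x,Yx)$.
\end{proof}

Fix an even, smooth probability density $\varphi$ supported in $[-1,1]$, and let $\Phi(Y)=\prod_{a,b}\varphi(Y_{ab})$.

\begin{lem}\label{lem:separate}
Let $N=km$, and let $f$ be a smooth function on $[-2,2]^N$ that is convex in each variable. Then
\[
\Big|f(0)-\int f\Phi\Big|\leq C\int_{[-2,2]^N}\sum_{j=1}^N\partial_j^2f.
\]
\end{lem}

\begin{proof}
Let $\Pi_j$ act in the $j$th variable as the orthogonal projection of $L^2[-2,2]$ onto the affine functions. It is bounded on $L^1([-2,2]^N)$, and by Taylor's formula $\|f-\Pi_jf\|_1\leq C\|\partial_j^2f\|_1$. The function $f_0=\Pi_1\cdots\Pi_Nf$ is affine in each variable, so $\int f_0\Phi=f_0(0)$. The difference
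\[
f_1=f-f_0=\sum_j\Pi_1\cdots\Pi_{j-1}(f-\Pi_jf)
\]
is convex in each variable, and $\delta=\|f_1\|_1$ is at most $C\int\sum_j\partial_j^2f$. Since $|\int f_1\Phi|\leq C\delta$, it remains to show that $|f_1(0)|\leq C\delta$.

For $y\in[-1,1]^N$, Jensen's inequality in each variable bounds $f_1(y)$ from above by the mean of $f_1$ on $y+[-1,1]^N$, and hence by $\delta$. Thus, on $[-1,1]^N$ the function $\delta-f_1$ is nonnegative and concave in each variable. Changing one coordinate at a time, we get $\delta-f_1(y)\geq2^{-N}(\delta-f_1(0))$ on $[-\frac12,\frac12]^N$. Integration over this cube yields $0\leq\delta-f_1(0)\leq2^{N+1}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
For a family $\Psi=(\psi_{ab})$ of smooth, compactly supported functions on the space of $m\times k$ matrices, let
\[
I_\rho(\Psi)=\sum_{a,b}\int(\partial_{ab}^2P)(\rho Y)\,\psi_{ab}(Y)\,dY.
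\]
Let also $M_\rho=\int P(\rho Y)\Phi(Y)\,dY$. Since $Y\mapsto E_Y$ is a chart of $\G(d,k)$, (\ref{eq:chart}) shows that $M_1=\int V_k(K|E)w(E)\,dE$ with a smooth function $w$ independent of $K$.

The function $2\varphi(2s)-\varphi(s)$ is even and has integral zero, so it is the second derivative of a smooth, compactly supported function. Replacing the factors of $\Phi$ one by one, we find a family $\Psi$ with $2^{km}\Phi(2Y)-\Phi(Y)=\sum_{a,b}\partial_{ab}^2\psi_{ab}(Y)$. Integration by parts gives $M_{\rho/2}-M_\rho=\rho^2I_\rho(\Psi)$.

Next, let all members of $\Psi'$ equal one nonnegative function that is a sufficiently large constant on $[-2,2]^{km}$. Lemma~\ref{lem:separate}, applied to $Y\mapsto P(rY)$, gives $|P(0)-M_r|\leq r^2I_r(\Psi')$. Therefore
\[
\Big|V_k(K|E_0)-M_1-\sum_{r<\rho\leq1}\rho^2I_\rho(\Psi)\Big|\leq r^2I_r(\Psi').
\]
We will write $I_\rho(\Psi)=\rho^{-m}\int\tr(A_K\Xi_\rho)\,du$ with a map $\Xi_\rho$ satisfying (ii) and (iii). The same construction applied to $\Psi'$ defines $\Theta_\rho$, and then (i) follows.

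For $x\in\Sph^{k-1}$, every matrix has an orthogonal decomposition $Y=yx^T+W$ with $y\in\Re^m$ and $Wx=o$. Here $Yx=y$ and $\omega_a(x,\rho Y)=\omega_a(x,\rho W)$. Set
\[
\Omega(\rho,x,y)=\sum_{a,b}x_b^2\int_{\{Wx=o\}}\psi_{ab}(yx^T+W)\;\omega_a(x,\rho W)\otimes\omega_a(x,\rho W)\,dW.
\]
Choosing the $t_j$ locally as smooth functions of $x$, we see that $\Omega$ is a smooth, compactly supported map from $[0,1]\times\Sph^{k-1}\times\Re^m$ to $\mathcal{M}$. By Lemma~\ref{lem:variation} and the substitution $z=\rho y$,
\[
I_\rho(\Psi)=\rho^{-m}\int_{\Sph^{k-1}}\int_{\Re^m}\tr\big(A_K(x,z)\,\Omega(\rho,x,z/\rho)\big)\,dz\,dx.
\]
Let $u=(u',u'')$ be the unit vector in the direction of $(x,z)$. Then $(x,z)=u/|u'|$, $dz\,dx=|u'|^{-d}du$ and $A_K(x,z)=|u'|^kA_K(u)$. Hence we may take
\[
\Xi_\rho(u)=|u'|^{-m}\,\Omega\Big(\rho,\frac{u'}{|u'|},\frac{u''}{\rho|u'|}\Big),
\]
extended by zero where $u'=o$. On its support $|u''|\leq C\rho|u'|$, and in particular $|u'|\geq c$. This implies (ii).

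To prove (iii), let $\tau_a(u)$ be the trace of the compression of $A_K(u)$ to $\bigwedge^k(e_{k+a}^\perp)$. For bounded $W$ we have $|\omega_a(x,\rho W)-\omega_a(x,0)|\leq C\rho$. As $m\geq2$, there is an index $a'\neq a$, and $\omega_a(x,0)$ is a unit vector in $\bigwedge^k(e_{k+a'}^\perp)$. Consequently,
\begin{equation}\label{eq:pointwise}
|\tr(A_K\Xi_\rho)|\leq C\sum_{a=1}^m\tau_a+C\rho\tr A_K.
\end{equation}

Let $f_1,\ldots,f_{d-1}$ be an orthonormal basis of $u^\perp$ consisting of eigenvectors of $R_K(u)$, with eigenvalues $\lambda_j$. For a $k$-element set $S\subset\{1,\ldots,d-1\}$ put $\lambda_S=\prod_{j\in S}\lambda_j$. Let $T$ be the coefficient of $t^{d-2-k}$ in the cofactor matrix of $D(h_K+t)$. Then $T$ is divergence free and $Tf_j=\big(\sum_{S\not\ni j}\lambda_S\big)f_j$, so $0\leq T\leq(\tr A_K)I$. Fix $a$, and let $s(u)=\langle u,e_{k+a}\rangle$. Then
\begin{equation}\label{eq:tau}
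\tau_a=\sum_S\lambda_S\Big(1-\sum_{j\in S}\langle f_j,e_{k+a}\rangle^2\Big)=s^2\tr A_K+\langle T\nabla s,\nabla s\rangle.
\end{equation}
Let $\eta(s)=\sqrt{\rho^2+s^2}$. The divergence of the vector field $\chi\eta'(s)T\nabla s$ has integral zero. Using $\nabla^2s=-sI$ and $|\eta'|\leq1$, we get
\begin{align*}
\int\chi\eta''(s)\langle T\nabla s,\nabla s\rangle\,du&=\int\eta'(s)\big(\chi s\tr T-\langle T\nabla s,\nabla\chi\rangle\big)\,du\\
&\leq C\int(\chi+|\nabla\chi|)\tr A_K\,du.
\end{align*}
The integrand on the left is nonnegative. On the support of $\Xi_\rho$ we have $|s|\leq C_0\rho$, and thus $\eta''(s)\geq c/\rho$. Together with (\ref{eq:pointwise}) and (\ref{eq:tau}), this proves (iii).
\end{proof}

For $g\in SO(d)$ let $\hat g$ be the induced map of $\bigwedge^k\Re^d$, and set $\Xi^g(u)=\hat g\,\Xi(g^{-1}u)\,\hat g^{-1}$ and $w^g(E)=w(g^{-1}E)$. Applying Theorem~\ref{thm:decomp} to $g^{-1}K$, we see that it remains true with $gE_0$, $w^g$, $\Xi_\rho^g$, $\Theta_\rho^g$ in place of $E_0$, $w$, $\Xi_\rho$, $\Theta_\rho$. Given $g_1,\ldots,g_n\in SO(d)$, we put
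\[
F_\Xi=\sum_{l=1}^n\Xi^{g_l}-n\int\Xi^g\,dg
\]
for every kernel $\Xi$, and define $F_w$ in the same way. For $F:\Sph^{d-1}\to\mathcal{M}$, let
\[
\|F\|_*=\sup_{K\text{ smooth}}\frac{\left|\int\tr(A_KF)\,du\right|}{\int\tr A_K\,du}.
\]
Since $A_K$ is positive semidefinite, $\|F\|_*\leq\sup|F|$.

\begin{cor}\label{cor:error}
Let $m\geq2$, let $r$ be dyadic, and let $E_l=g_lE_0$. Then
\[
\err_k\leq Cr^2+\frac Cn\Big(\sup|F_w|+\sum_{r<\rho\leq1}\rho^{2-m}\|F_{\Xi_\rho}\|_*+r^{2-m}\|F_{\Theta_r}\|_*\Big).
\]
\end{cor}

\begin{proof}
In the rotated form of (i), we compare the mean over $g_1,\ldots,g_n$ with the mean over $SO(d)$. By (\ref{eq:Kubota}) and (\ref{eq:mass}), the terms containing $w$ and $\Xi_\rho$ give the corresponding terms above, multiplied by $V_k(K)$. By (ii) and (\ref{eq:tube}), the mean of the right-hand side of (i) over $SO(d)$ is at most $Cr^2V_k(K)$. Its mean over $g_1,\ldots,g_n$ exceeds this by at most $\frac Cnr^{2-m}\|F_{\Theta_r}\|_*V_k(K)$.
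\end{proof}

We will also need Sobolev's inequality on the open cap $B(v,\rho)\subset\Sph^{d-1}$ with center $v$ and angular radius $\rho\leq1$. After rescaling, it takes the form
\begin{equation}\label{eq:Sobolev}
\sup_{B(v,\rho)}|F|^2\leq C\rho^{1-d}\sum_{q=0}^d\rho^{2q}\int_{B(v,\rho)}|\nabla^qF|^2\,du.
\end{equation}

\section{Projections onto subspaces of large codimension}\label{sec:large}

For $n\geq2$ we set
\[
U_m(n)=\begin{cases}n^{-2/m},&\hbox{if } m\geq5,\\ n^{-1/2}\log n,&\hbox{if } m=4.\end{cases}
\]
The following is the main result of the paper.

\begin{thm}\label{thm:main}
Let $1\leq i\leq k$ and $m=d-k\geq4$. Then for every $n\geq2$,
\[
c\,n^{-2/m}\leq\varepsilon_{d,k,i}(n)\leq C\,U_m(n).
\]
Furthermore, if $E_1,\ldots,E_n\in\G(d,k)$ are independent and uniformly distributed, then
\[
\EE\max_{1\leq i\leq k}\err_i(E_1,\ldots,E_n)\leq C\,U_m(n).
\]
\end{thm}

\begin{cor}
Let $d-k\geq5$ and $0<\varepsilon\leq\frac12$. The least number of $k$-dimensional projections from which $V_i$ can be estimated with relative error $\varepsilon$ for all convex bodies lies between $c\,\varepsilon^{-(d-k)/2}$ and $C\varepsilon^{-(d-k)/2}$.
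\end{cor}

We prove the lower bound in Subsection~\ref{subsec:lower}, and the upper bound in Subsection~\ref{subsec:upper}.

\subsection{Convex bodies with the same projections}\label{subsec:lower}

Here $m\geq1$ is arbitrary.

\begin{prop}\label{prop:lower}
For any $E_1,\ldots,E_n\in\G(d,k)$ there is a convex body $K$ such that $K|E_l=\BB^d|E_l$ for all $l$, and $V_i(K)\leq(1-cn^{-2/m})V_i(\BB^d)$. In particular, $\varepsilon_{d,k,i}(n)\geq cn^{-2/m}$.
\end{prop}

\begin{proof}
Let $K$ be the convex hull of $\frac12\BB^d$ and the sets $\BB^d\cap E_l$. It has the required projections. By (\ref{eq:tube}) we can choose $t=cn^{-1/m}\leq1$ such that at least half of $\Sph^{d-1}$ is at distance more than $t$ from every $E_l$. On this part $h_K\leq1-t^2/2$, and elsewhere $h_K\leq1$. By the Alexandrov--Fenchel inequality,
\[
\frac{V_i(K)}{V_i(\BB^d)}\leq\left(\frac{V_1(K)}{V_1(\BB^d)}\right)^i\leq1-\frac{t^2}4.
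\]
An estimate with relative error $\varepsilon$ takes the same value at $K$ and $\BB^d$. Hence $1-\varepsilon\leq(1+\varepsilon)(1-t^2/4)$, which gives $\varepsilon\geq t^2/8$.
\end{proof}

\subsection{Projections onto random subspaces}\label{subsec:upper}

Let $g_1,\ldots,g_n$ be independent and uniformly distributed in $SO(d)$. At a given point, about $n\rho^m$ of the rotated kernels of scale $\rho$ are nonzero, so we expect fluctuations of size $\sqrt{n\rho^m}$. Larger fluctuations may occur at exceptional points. The next lemma shows that a convex body cannot concentrate enough curvature there to take advantage of them.

\begin{lem}\label{lem:scale}
Let $m\geq2$, let $\Xi$ be a kernel of scale $\rho$, and assume that $\Lambda=n\rho^m\geq1$. Then $\EE\|F_\Xi\|_*\leq C\sqrt\Lambda$.
\end{lem}

We use a standard consequence of the Efron--Stein inequality \cite[Chapter 11]{BLMbook}. Let $\zeta$ range over a family of continuous functions on $SO(d)$ with $|\zeta|\leq b$ and $\int\zeta^2\leq\sigma^2$, and let $X=\sup_\zeta|\sum_l\zeta(g_l)-n\int\zeta|$. Then
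\begin{equation}\label{eq:variance}
\Var X\leq C\left(n\sigma^2+b\,\EE X\right).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Write $F=F_\Xi$ and $\rho=2^{-J}$. For $0\leq j\leq J+2$ set $r_j=2^j\rho$ and $\theta_j=2^{j/2}\rho$, and note that $\theta_j\leq2$. For a smooth body $K$ and a smooth function $\chi\geq0$, let
\[
[K,\chi]_j=\int(\chi+\theta_j|\nabla\chi|)\tr A_K\,du.
\]
For $v\in\Sph^{d-1}$ define
\[
X_j(v)=\sup\Big|\int\chi\tr(A_KF)\,du\Big|,
\]
where the supremum is taken over all pairs $K,\chi$ such that $\chi$ is supported in $B(v,r_j)$ and $[K,\chi]_j\leq1$. Put $y_j=\sqrt\Lambda+\sup_v\EE X_j(v)$. Since $r_{J+2}>\pi$, the function $\chi=1$ is allowed for $j=J+2$, and so $\EE\|F\|_*\leq y_{J+2}$. Thus, it suffices to prove that
\begin{equation}\label{eq:recursion}
y_0\leq C\sqrt\Lambda\quad\hbox{and}\quad y_{j+1}\leq(1+C2^{-j/4})\,y_j.
\end{equation}

For a fixed $u$, $\nabla^qF(u)$ is a sum of $n$ independent, centered terms. By (ii) and (\ref{eq:tube}), $\EE|\nabla^qF(u)|^2\leq C\Lambda\rho^{-2q}$. As $X_0(v)\leq\sup_{B(v,\rho)}|F|$, the first inequality in (\ref{eq:recursion}) follows from (\ref{eq:Sobolev}).

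Next, we bound the variance of $X_j(v)$. This variable has the form considered in (\ref{eq:variance}), with the functions $\zeta(g)=\int\chi\tr(A_K\Xi^g)\,du$. By (iii), we have $|\zeta|\leq C\rho/\theta_j=C2^{-j/2}$. By (ii) and (\ref{eq:tube}), we have $\int|\zeta|\,dg\leq C\rho^m$, and hence $\int\zeta^2\,dg\leq C2^{-j/2}\rho^m$. Since $y_j\geq\sqrt\Lambda\geq1$, we obtain
\begin{equation}\label{eq:varj}
\Var X_j(v)\leq C2^{-j/2}(\Lambda+y_j)\leq C2^{-j/2}y_j^2.
\end{equation}

Finally, fix $v$ and $j\leq J+1$. There are at most $C$ points $v_q$, and smooth functions $\pi_q\geq0$ supported in $B(v_q,r_j)$, such that $\sum_q\pi_q=1$ on $B(v,r_{j+1})$ and $|\nabla\pi_q|\leq C/r_j$. If $\chi$ is supported in $B(v,r_{j+1})$, then
\[
\sum_q[K,\pi_q\chi]_j\leq\Big(1+C\frac{\theta_j}{r_j}\Big)[K,\chi]_j\leq(1+C2^{-j/2})[K,\chi]_{j+1}.
\]
Splitting $\chi$ into the functions $\pi_q\chi$ and using homogeneity, we get
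\[
X_{j+1}(v)\leq(1+C2^{-j/2})\max_qX_j(v_q).
\]
On the other hand,
\[
\EE\max_qX_j(v_q)\leq\max_q\EE X_j(v_q)+\Big(\sum_q\Var X_j(v_q)\Big)^{1/2}.
\]
These two inequalities and (\ref{eq:varj}) yield the second inequality in (\ref{eq:recursion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower} and Lemma~\ref{lem:reduction}, we only need to bound $\EE\err_k$ for $E_l=g_lE_0$. Let $r$ be the dyadic number with $1\leq nr^m<2^m$. Every derivative of $F_w$ is a sum of $n$ independent, centered and bounded terms. Thus, Sobolev's inequality on $\G(d,k)$ gives $\EE\sup|F_w|\leq C\sqrt n$. By Corollary~\ref{cor:error} and Lemma~\ref{lem:scale},
\[
\EE\err_k\leq Cr^2+\frac C{\sqrt n}\sum_{r\leq\rho\leq1}\rho^{2-m/2}.
\]
If $m\geq5$, the sum is at most $Cr^{2-m/2}$, and the right-hand side is at most $Cr^2\leq Cn^{-2/m}$. If $m=4$, the sum consists of at most $C\log n$ terms equal to $1$.
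\end{proof}

\section{Projections onto subspaces of small codimension}\label{sec:small}

Bourgain, Lindenstrauss and Milman \cite{BLM} proved that every $o$-symmetric zonotope $Z\subset\Re^d$ generated by at most $n$ segments satisfies
\begin{equation}\label{eq:BLM}
\max_{u\in\Sph^{d-1}}|h_Z(u)-1|\geq c\,n^{-\frac{d+2}{2d-2}}.
\end{equation}
This is the source of the new lower bound in this section. For the upper bounds we start from a very large system of subspaces and halve it repeatedly, as in \cite{Matousek}.

\subsection{Subspaces of codimension two or three}\label{subsec:23}

\begin{thm}\label{thm:23}
Let $m\in\{2,3\}$ and $k\geq2$. Then for every $n\geq2$,
\[
c\max\left\{n^{-\frac2m},\,n^{-\frac{k+3}{2k}}\right\}\leq\varepsilon_{d,k,k}(n)\leq C\,n^{-\frac{k+3}{2d-2}}\log n.
\]
The upper bound also holds for $\varepsilon_{d,k,i}(n)$ with $i<k$.
\end{thm}

In particular, for $i=k$ the order $n^{-2/m}$ is unattainable if $m=2$ and $k\geq4$, or if $m=3$ and $k\geq10$. Moreover, $\frac{k+3}{2d-2}>\frac12$, while by the central limit theorem the mean over independent subspaces has error of order $n^{-1/2}$ already for a cube. Hence neither assertion of Theorem~\ref{thm:main} extends to $m=2,3$.

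We need the following case of Banaszczyk's theorem \cite{Banaszczyk}. If $v_1,\ldots,v_N$ are vectors of norm at most $1$ in a Hilbert space, and $y_1,\ldots,y_M$ are arbitrary vectors with $M\geq2$, then there are signs $\epsilon_l\in\{-1,1\}$ such that
\begin{equation}\label{eq:Banaszczyk}
\Big|\Big\langle\sum_l\epsilon_lv_l,y_q\Big\rangle\Big|\leq C\sqrt{\log M}\,|y_q|\quad\hbox{for all } q.
\end{equation}
If $N$ is even, we may require exactly half of the signs to be positive, by applying the theorem to the vectors $\frac12(v_{2l-1}-v_{2l})$. Phillips and Tai \cite{PT} used this theorem in a similar way for kernel density estimates.

\begin{proof}[Proof of Theorem~\ref{thm:23}]
The bound $cn^{-2/m}$ is Proposition~\ref{prop:lower}. For the other lower bound, let $E_l$ and $a_l$ give relative error $\varepsilon$. By continuity, they do so for all compact, convex sets. Fix a subspace $\Re^{k+1}\subset\Re^d$ and unit vectors $v_l\in\Re^{k+1}\cap E_l^\perp$. The projection of $\Re^{k+1}$ to $E_l$ factors through the projection along $v_l$. Thus, there are $\alpha_l\geq0$ with $V_k(K|E_l)=\alpha_lV_k(K|v_l^\perp)$ for all $K\subset\Re^{k+1}$. Taking for $K$ a $k$-dimensional ball orthogonal to $u\in\Sph^k$, we get $|\sum_la_l\alpha_l|\langle u,v_l\rangle|-1|\leq\varepsilon$. Now (\ref{eq:BLM}) in dimension $k+1$ yields $\varepsilon\geq cn^{-\frac{k+3}{2k}}$.

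For the upper bound we may assume that $n$ is a power of $2$. Let $L=\log n$, and let $r$ be dyadic with $1\leq nr^m<2^m$. We construct $g_1,\ldots,g_n$ such that $\sup|F_w|\leq CL$, and every kernel $\Xi$ of scale $\rho\geq r$ satisfies
\begin{equation}\label{eq:goal}
\sup|F_\Xi|\leq CL\min\left\{\sqrt{n\rho^m},\,\rho^{\frac{1-k}2}\right\}.
\end{equation}

These maps are $Cn^2$-Lipschitz, so it is enough to check the bounds on $n^{-2}$-nets of $\Sph^{d-1}$ and $\G(d,k)$. For $u$ and $E$ in these nets and dyadic $\rho\geq r$, we call the following functions of $g$ \emph{test functions}: the value $w^g(E)$, the matrix entries of $\Xi^g(u)$ for the kernels of scale $\rho$, and the indicator of the condition $\dist(u,gE_0)\leq C_0\rho$. There are at most $n^C$ of them. By the law of large numbers, for some $J$ there is a list of $2^Jn$ rotations on which the mean of every test function is within $\frac1n$ of its integral.

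Give the maps $\Sph^{d-1}\to\mathcal{M}$ the Hilbert norm whose square is $\rho^{1-d}\sum_{q=0}^d\rho^{2q}\int|\nabla^qF|^2du$. By (\ref{eq:Sobolev}), point evaluations have norm at most $C$. By (ii) and (\ref{eq:tube}), a rotated kernel of scale $\rho$ has norm at most $C\rho^{\frac{1-k}2}$. Similarly, $w^g$ has bounded norm in a Sobolev space on $\G(d,k)$ with bounded point evaluations. Let $\mathbf{v}(g)$ be the vector in the orthogonal sum of these spaces with components $L^{-1/2}w^g$ and $L^{-1/2}\rho^{\frac{k-1}2}\Xi^g$, one for each kernel of scale $\rho\geq r$. Then $|\mathbf{v}(g)|\leq C$.

Suppose that the current list is $g_1,\ldots,g_N$, where $N\geq2n$. Append to $\mathbf{v}(g_l)$ the $l$th basis vector of $\Re^N$, and apply (\ref{eq:Banaszczyk}). We obtain signs, half of them positive, such that every test function $f$ satisfies
\begin{equation}\label{eq:halving}
\Big|\sum_l\epsilon_lf(g_l)\Big|\leq C\sqrt L\,\Big(\sum_lf(g_l)^2\Big)^{1/2}.
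\end{equation}
At the same time, the left-hand side is at most $CL\rho^{\frac{1-k}2}$ for entries of kernels of scale $\rho$, and at most $CL$ for values of $w^g$. We keep the rotations with positive sign, and repeat this until $n$ of them remain.

Let $Q$ be the sum of one of the indicators of scale $\rho$ over the current list, and let $Q'$ be this sum after a step. By (\ref{eq:halving}), $\sqrt{Q'}\leq\sqrt{Q/2}+C\sqrt L$. Initially $Q\leq C2^Jn\rho^m$. Therefore, for a list of length $N$,
\[
\sqrt Q\leq C\sqrt{N\rho^m}+C\sqrt L\leq C\sqrt{LN\rho^m}.
\]
An entry of $\Xi^g(u)$ is bounded in absolute value by a constant multiple of the corresponding indicator. Thus, one step changes its mean by at most $\frac{CL}N\min\{\sqrt{N\rho^m},\rho^{\frac{1-k}2}\}$. Summing over $N=2n,4n,\ldots$ gives (\ref{eq:goal}), and the bound for $F_w$ follows in the same way.

By Corollary~\ref{cor:error},
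\[
\err_k\leq Cr^2+\frac{CL}n\sum_{r\leq\rho\leq1}\min\left\{\sqrt n\,\rho^{2-\frac m2},\ \rho^{2-m-\frac{k-1}2}\right\}.
\]
The first exponent of $\rho$ is positive and the second one is negative. The two expressions agree at $\rho=n^{-1/(d-1)}$, so the sum is at most a constant multiple of their common value there. Since $\frac2m\geq\frac{k+3}{2d-2}$, we conclude that $\err_k\leq CLn^{-\frac{k+3}{2d-2}}$. Lemma~\ref{lem:reduction} covers $i<k$.
\end{proof}

\subsection{Hyperplanes and equilateral zonotopes}\label{subsec:equilateral}

A zonotope is \emph{equilateral} if its generating segments have equal length. We show that such zonotopes attain the order in (\ref{eq:BLM}). The result is new for $d=3,4$; for $d\geq5$ see \cite{Matousek}.

\begin{thm}\label{thm:equilateral}
For every $d\geq3$ and $n\geq1$ there is an $o$-symmetric equilateral zonotope $Z\subset\Re^d$, generated by $n$ segments, such that
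\[
\max_{u\in\Sph^{d-1}}|h_Z(u)-1|\leq C\,n^{-\frac{d+2}{2d-2}}.
\]
\end{thm}

By Cauchy's projection formula, this means that equal weights are of optimal order for estimating surface area.

The proof of the next lemma follows Matou\v{s}ek's chaining argument for the discrepancy of half spaces \cite{Matousek95}. We use two known results. By Haussler's theorem \cite{Haussler}, for any probability measure and $0<\eta\leq1$, a family of sets of VC-dimension at most $d-1$ has an $\eta$-net of size at most $C\eta^{1-d}$ in the symmetric difference metric. The partial coloring lemma of Lovett and Meka \cite{LM} states the following. Let $v_q\in\Re^s$ and $c_q\geq0$ satisfy $\sum_qe^{-c_q^2/16}\leq\frac s{16}$, and let $\xi\in[-1,1]^s$. Then some $\xi'\in[-1,1]^s$ has at least $\frac s2$ coordinates equal to $\pm1$, and satisfies $|\langle\xi'-\xi,v_q\rangle|\leq c_q|v_q|$ for all $q$. This form, with exact values $\pm1$ and countably many vectors, follows from \cite{LM} by compactness.

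\begin{lem}\label{lem:pairs}
Let $d\geq3$, and let $x_l,y_l\in\Sph^{d-1}$ satisfy $|x_l-y_l|\leq\delta$ for $l=1,\ldots,N$. Then there are signs $\epsilon_l$ such that for every $u\in\Sph^{d-1}$,
\[
\Big|\sum_{l=1}^N\epsilon_l\big(|\langle x_l,u\rangle|-|\langle y_l,u\rangle|\big)\Big|\leq C\delta N^{\frac{d-2}{2d-2}}.
\]
\end{lem}

\begin{proof}
Let $z_l(t)=y_l+t(x_l-y_l)$, and with the convention $\sgn0=1$, set
\[
f_l(u)=\frac{|\langle x_l,u\rangle|-|\langle y_l,u\rangle|}\delta=\frac{\langle x_l-y_l,u\rangle}\delta\int_0^1\sgn\langle z_l(t),u\rangle\,dt.
\]
Fix a set $S$ of $s$ indices, and let $\mathcal{F}=\{(f_l(u))_{l\in S}:u\in\Sph^{d-1}\}\subset[-1,1]^s$. Let $\nu$ be the distribution of $z_l(t)$ for uniformly chosen $l\in S$ and $t\in[0,1]$, and let $H_u=\{z:\langle z,u\rangle\geq0\}$. Then
\[
\frac1s\sum_{l\in S}(f_l(u)-f_l(v))^2\leq2|u-v|^2+8\nu(H_u\triangle H_v).
\]
Cover $\Sph^{d-1}$ by the $2d$ sets $\{\pm u_j>0\}$. On each of them we may rescale $u$ so that $|u_j|=1$. Then the sets $H_u$ are defined by the functions in a $(d-1)$-dimensional affine space, so they have VC-dimension at most $d-1$. We apply Haussler's theorem to the average of $\nu$ and the uniform distribution on $\Sph^{d-1}$. The latter gives $H_u\triangle H_v$ measure at least $|u-v|/\pi$. It follows that for every $j\geq1$, $\mathcal{F}$ contains a $2^{-j}\sqrt s$-net $\mathcal{N}_j$ of size at most $C_14^{(d-1)j}$, where $C_1=C_1(d)\geq1$. Put $\mathcal{N}_0=\{o\}$.

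Subtract from each point of $\mathcal{N}_j$ a nearest point of $\mathcal{N}_{j-1}$, and let $\mathcal{D}_j$ be the set of these differences. Its elements have length at most $2^{1-j}\sqrt s$, and every point of $\mathcal{F}$ is a limit of sums $v_1+\ldots+v_J$ with $v_j\in\mathcal{D}_j$. Let $j_0\geq0$ be the largest integer with $\sum_{j=1}^{j_0}C_14^{(d-1)j}\leq\frac s{32}$. Then $cs\leq4^{(d-1)j_0}\leq s$. To the elements of $\mathcal{D}_j$ we assign $c_q=0$ if $j\leq j_0$, and $c_q=C_2\sqrt{j-j_0}$ otherwise. If $C_2=C_2(d)$ is large enough, the partial coloring lemma applies. For any $\xi$, the resulting point $\xi'$ satisfies
\[
|\langle\xi'-\xi,f\rangle|\leq C2^{-j_0}\sqrt s\leq Cs^{\frac{d-2}{2d-2}}\quad\hbox{for all } f\in\mathcal{F}.
\]

Start from $o\in[-1,1]^N$, and apply this step repeatedly to the set $S$ of coordinates not yet equal to $\pm1$. The size of $S$ is at least halved each time. As $d\geq3$, the errors are bounded by a convergent geometric series with sum at most $CN^{\frac{d-2}{2d-2}}$.
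\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilateral}]
Let $N_j=2^jn$. For every $j\geq0$ there is a partition $\mathcal{P}_j$ of $\Sph^{d-1}$ into $N_j$ cells of equal measure and of diameter at most $\delta_j=CN_j^{-1/(d-1)}$ (see e.g. \cite{Leopardi}). Any $q$ cells of $\mathcal{P}_j$ meet at least $2q$ cells of $\mathcal{P}_{j+1}$. By Hall's theorem, we can distribute the cells of $\mathcal{P}_{j+1}$ so that each cell of $\mathcal{P}_j$ receives two cells that meet it. We call these its children.

Choose $J$ with $\delta_J\leq n^{-\frac{d+2}{2d-2}}$, and mark a point in every cell of $\mathcal{P}_J$. For $j=J-1,\ldots,0$, each cell of $\mathcal{P}_j$ will inherit the marked point of one of its children. Whatever the choices are, this point lies within distance $\delta_{j+1}+\delta_{j+2}+\ldots\leq C\delta_j$ of the cell. In particular, the marked points of the two children are at distance at most $C\delta_j$ from each other. We choose between them according to the signs given by Lemma~\ref{lem:pairs}.

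Let $h_j(u)$ be the mean of $|\langle x,u\rangle|$ over the marked points $x$ of $\mathcal{P}_j$, and let $\mu$ be its mean over $x\in\Sph^{d-1}$. On $\Sph^{d-1}$ we have $|h_J-\mu|\leq\delta_J$, and
\[
|h_j-h_{j+1}|\leq\frac{C\delta_j}{N_j}\,N_j^{\frac{d-2}{2d-2}}\leq CN_j^{-\frac{d+2}{2d-2}}.
\]
Summing over $j$, we get $|h_0-\mu|\leq Cn^{-\frac{d+2}{2d-2}}$. If $x_1,\ldots,x_n$ are the marked points of $\mathcal{P}_0$, then $Z=\frac1{n\mu}\sum_l[-x_l,x_l]$ has the required property.
\end{proof}

\section{Remarks and open problems}\label{sec:problems}

\begin{rem}
Proposition~\ref{prop:lower} applies to every deterministic rule that estimates $V_i(K)$ from $n$ projections, even if the rule is nonlinear and chooses each subspace after seeing the previous projections. Indeed, such a rule cannot distinguish $\BB^d$ from the body constructed for the subspaces that it chooses for $\BB^d$. Thus, for $m\geq5$ no such rule improves on the arithmetic mean over random subspaces by more than a constant factor.
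\end{rem}

\begin{rem}
Let $Z=\sum_j[o,p_j]$ be a zonotope of dimension at least $m$, where $m\geq4$. For an $m$-element set $S$ of linearly independent generators, let $|p_S|$ be the volume of the parallelotope they span, and let $E_S$ be their orthogonal complement. Then
\[
\binom dkV(K[k],Z[m])=\sum_S|p_S|\,V_k(K|E_S),
\]
and $\sum_S|p_S|=V_m(Z)$ (see \cite[Corollary 1]{JL}). Applying Theorem~\ref{thm:main} to each term, we obtain for independent, uniformly distributed rotations $g_l$ that
\[
\EE\sup_K\left|\frac{\beta_k}n\binom dk\sum_{l=1}^n\frac{V(K[k],g_lZ[m])}{V_k(K)V_m(Z)}-1\right|\leq C\,U_m(n),
\]
with a constant independent of $Z$.
\end{rem}

Our results leave the following cases undecided.

\begin{prob}
For $d-k=4$, is $\sqrt n\,\varepsilon_{d,k,k}(n)$ bounded as $n\to\infty$?
\end{prob}

\begin{prob}
Close the gap between the exponents in Theorem~\ref{thm:23}. For $d-k\leq3$, how does the order of $\varepsilon_{d,k,i}(n)$ depend on $i$?
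\end{prob}

\begin{prob}
For $d-k\geq5$ and $k\geq2$, construct explicit subspaces that attain the order $n^{-2/(d-k)}$.
\end{prob}

\end{document}
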